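\documentclass{amsart}
\usepackage{amssymb,algorithm,algorithmic,hyperref}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Faber rates and the conjugate gradient squared method]
{Faber rates on the numerical range and the conjugate gradient squared method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a momentum recurrence whose parameters are chosen dynamically from inner products with one Gaussian vector, and whose polynomial is applied twice. This is the classical conjugate gradient squared method (CGS) with a random shadow vector. Let the numerical range of a matrix lie in a compact convex set $\Omega$ that omits the origin, and let $g$ be the Green function of $\Omega$ at the origin. We prove that, in exact arithmetic and with probability $1-\delta$, the relative error after $2k\ge 2/g$ matrix-vector products is at most $Ck^8\delta^{-5}e^{-2kg}$, where $C$ is absolute. This is the optimal rate, the one given by the Faber polynomials of $\Omega$. It is reached with a fixed number of vectors, with no knowledge of $\Omega$, and with no dependence on the dimension or the eigenvectors. Both convexity and squaring are needed: the bound fails on every nonconvex Jordan region, and the residuals of the unsquared method, BiCG, can grow exponentially. As an application, we obtain an accelerated power method for matrices that need not be diagonalizable.
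\end{abstract}
\maketitle

\section{Introduction}
Most fast iterative methods in linear algebra apply a polynomial of a matrix to a vector. Their speed depends on how small a polynomial can be on a region of the plane when it is normalized at a point outside the region. For a convex region containing the numerical range, Faber polynomials essentially settle this question. They give a convergence rate for GMRES that holds however far the matrix is from normal \cite{Bec,Eie}. GMRES does not need to know the region, but its memory grows at each step, and the Faber--Manteuffel theorem rules out exact minimization by a short recurrence for all but special matrices \cite{FM}. Polynomial iterations of fixed memory need the region to be given or estimated \cite{SV}. It is an old question whether a short recurrence can be provably near optimal without this information; see \cite[Chapter 6]{Gre}.

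Our starting point is the work of Cowal, Marshall and Pollock \cite{CMP1,CMP2}, who meet the same question for eigenvectors. Extending \cite{APZ,Xu}, they use Faber recurrences to accelerate the power method for diagonalizable matrices whose subdominant eigenvalues lie in a deltoid or a related region. Their guarantee requires the shape and size of the region as input. They also propose choosing the momentum dynamically, and in \cite{CMP1} the convergence rate of that variant is left unproved.

There is a classical way to choose momentum dynamically. The two-sided Lanczos process and BiCG take their parameters from inner products with an auxiliary \emph{shadow} vector, and Sonneveld's CGS \cite{Son} applies the square of the BiCG polynomial; see \cite{Gut} for a survey. These methods have been in wide use for decades, with little convergence theory. The bounds in \cite{BC,TY} involve the conditioning of bases or projections generated by the iteration itself. Greenbaum \cite{Gre2} showed that a suitable shadow vector makes the Lanczos process reproduce essentially any three-term recurrence for about half as many steps as the dimension. Joubert \cite{Jou} showed that a random shadow vector prevents breakdown, and Sonneveld \cite{Son2} gave a statistical model for methods with many shadow vectors. Sketched GMRES \cite{NT} also relies on random test vectors, but their number grows with the number of steps. We know of no earlier bound for an unmodified Lanczos-type method in terms of the numerical range alone.

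Our proof uses the well-known link between these methods and Pad\'e approximation \cite{Gut}. Pad\'e approximants of functions with branch points are described by Stahl's theory \cite{Sta}, and the zeros and poles of approximants of random power series are studied in \cite{DV}. Here we need estimates that hold at every fixed degree, uniformly over all matrices.

\subsection{Main contributions}
\begin{enumerate}
\item We prove that CGS with a Gaussian shadow vector attains the Faber rate of the numerical range on every matrix, up to a factor polynomial in the number of steps (Theorem \ref{thm:main}).
\item We prove that the convex regions are the only Jordan regions for which such a result holds (Theorem \ref{thm:convex}), and that it is false for BiCG (Theorem \ref{thm:bicg}).
\item We deduce an accelerated method for eigenpairs that needs neither diagonalizability nor a description of the spectrum (Theorem \ref{thm:eig}).
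\end{enumerate}
All results concern exact arithmetic.

\subsection{Preliminaries}\label{sec:prelim}
Let $\F$ be $\mathbb R$ or $\mathbb C$, let $A\in\F^{n\times n}$, and let $0\ne b\in\F^n$. Norms are Euclidean, and $C$ denotes an absolute constant that may change from line to line. We write $R(z)=(z-A)^{-1}$ and
$$
W(A)=\{u^*Au: u\in\mathbb C^n,\ \|u\|=1\}.
$$
Let $\Omega$ be a compact convex set with more than one point, and let $\psi$ map $\{|u|>1\}$ conformally onto its complement, fixing $\infty$. The Green function of $\Omega$ is $g_\Omega=\log|\psi^{-1}|$. Beckermann \cite{Bec} showed that the Faber polynomials of $\Omega$ satisfy $\|F_j(A)\|\le2$ whenever $W(A)\subset\Omega$. He deduced that, if $0\notin\Omega$, the GMRES residual after $j$ products is at most
\begin{equation}\label{eq:gmres}
3e^{-jg_\Omega(0)}\|b\|.
\end{equation}
The rate cannot be improved. By the Bernstein--Walsh inequality and \cite{GG}, for each $j$ there are a normal matrix with spectrum in $\Omega$ and a vector $b$ whose GMRES residual is at least $e^{-jg_\Omega(0)}\|b\|$. See \cite{CEMMU} for recent lower bounds of this type for general transpose-free algorithms.

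Throughout, $w\in\F^n$ is a standard Gaussian vector, normalized by $\E|w_i|^2=1$, and
$$
L(\varphi)=w^T\varphi(A)b,\qquad H_j(v)=\det\big(w^TA^{i+l}v\big)_{0\le i,l<j}.
$$
The \emph{grade} of $v$ is the dimension of the span of $v,Av,A^2v,\dots$. If $j$ is at most the grade of $v$, then $H_j(v)$ is a nonzero polynomial in $w$. Indeed, it equals $\pm1$ when $w^TA^iv$ is $0$ for $i<j-1$ and $1$ for $i=j-1$. Hence, almost surely, for each $k$ up to the grade of $b$ there is a unique monic polynomial $Q_k$ of degree $k$ with
\begin{equation}\label{eq:orth}
L(Q_k\varphi)=0\quad\text{whenever}\quad\deg\varphi<k.
\end{equation}
The zeros of $Q_k$ are the Ritz values of the two-sided Lanczos process. When $k$ equals the grade, $Q_k(A)b=0$ and the process stops; we use this last polynomial for all larger $k$ as well.

If $A$ is invertible, then $Q_k(0)=\pm H_k(Ab)/H_k(b)\neq0$ almost surely, and we set $P_k=Q_k/Q_k(0)$ and $x_*=A^{-1}b$. These polynomials satisfy the heavy ball recurrence
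$$
P_{k+1}(z)=P_k(z)-\alpha_kzP_k(z)+\frac{\alpha_k\beta_{k-1}}{\alpha_{k-1}}\big(P_k(z)-P_{k-1}(z)\big),
$$
where $\alpha_k,\beta_k$ are the scalars of Algorithm \ref{alg:cgs} below. Started from $x_0=0$, BiCG has residual $P_k(A)b$, while the CGS iterates satisfy
$$
x_*-x_k=P_k(A)^2x_*,\qquad b-Ax_k=P_k(A)^2b.
$$
Neither method breaks down as long as the determinants above are nonzero \cite{Gut,Son}. The iterate $x_k$ costs $2k$ products with $A$ and none with $A^T$.

\subsection{Main analytic results}
Our first result says that CGS matches \eqref{eq:gmres} product for product, up to a polynomial factor.

\begin{theorem}\label{thm:main}
Let $\Omega$ be a compact convex set with more than one point such that $W(A)\subset\Omega$ and $0\notin\Omega$, and put $g=g_\Omega(0)$. For every integer $k\ge1/g$ and every $0<\delta<1$, with probability at least $1-\delta$,
$$
\|A\|\,\|x_*-x_k\|\le Ck^8\delta^{-5}e^{-2kg}\|b\|.
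$$
In particular, the relative error and the relative residual of CGS are both at most $Ck^8\delta^{-5}e^{-2kg}$.
\end{theorem}

The proof is in Section \ref{sec:main}. Replacing $\delta$ by $\delta/(2k^2)$ gives a bound for all $k\ge 1/g$ at once. For $g\le1/2$, accuracy $\tau$ is reached after $O(g^{-1}\log(1/(g\delta\tau)))$ products. The random choice of $w$ matters. If $S$ is a cyclic shift of order at least $3$, $A=I+S/2$, and $w=b$ is a coordinate vector, then $H_2(b)=0$ and the method breaks down.

For GMRES, convexity is only a convenience. It converges geometrically, uniformly in $n$, whenever $\|q(A)\|\le\max_\Omega|q|$ for all polynomials $q$ and $\Omega$ is a closed Jordan region omitting the origin. For convex $\Omega$ this inequality implies $W(A)\subset\Omega$, so Theorem \ref{thm:main} applies. Our second result shows that no other Jordan region, the deltoid included, has this property for CGS.

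\begin{theorem}\label{thm:convex}
Let $\F=\mathbb C$, and let $\Omega$ be a closed Jordan region that is not convex. There are $\zeta\notin\Omega$, $\rho>1$ and $c_0>0$ with the following property. For all large $n$ there are $A\in\mathbb C^{n\times n}$ and $b\ne0$ such that $\|q(A)\|\le\max_\Omega|q|$ for every polynomial $q$, and such that, with probability at least $c_0$, the CGS residual for $(A-\zeta)x=b$ at step $n-1$ has norm at least $\rho^n\|b\|$.
\end{theorem}

One might expect that CGS converges because BiCG does. Our third result shows that this is not the reason.

\begin{theorem}\label{thm:bicg}
For all large $m$ there are a real matrix $A$ with $\|I-A/6\|\le6/7$ and a real vector $b\neq0$ such that, with probability $1-O(1/m)$,
$$
\|P_k(A)b\|\ge2^k\|b\|\quad\text{for all}\quad m^2\le k\le m^{5/2}.
$$
\end{theorem}

For the same system, Theorem \ref{thm:main} gives $\|P_k(A)^2b\|\le Ck^8\delta^{-5}(6/7)^{2k}\|b\|$. Theorems \ref{thm:convex} and \ref{thm:bicg} are proved in Sections \ref{sec:convex} and \ref{sec:bicg}.

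\section{Application to the accelerated power iteration}

\subsection{Notation}\label{sec:notation}
Let $\lambda_1\in\F$ be an algebraically simple eigenvalue of $A$, with unit eigenvector $\phi_1\in\F^n$. Let $\mathcal S$ be the range of $A-\lambda_1$, which is the complementary invariant subspace, and let $B$ be the restriction of $A$ to $\mathcal S$. We do not assume that $B$ is diagonalizable. Write the starting vector as
$$
v_0=a\phi_1+c,\qquad a\ne0,\quad c\in\mathcal S,
$$
and put $\sigma=\dist(\phi_1,\mathcal S)$. Let $\Omega$ be a compact convex set with more than one point that contains $W(B)$ and omits $\lambda_1$, and put $g=g_\Omega(\lambda_1)$. The set $\Omega$ is used only in the analysis.

\subsection{Algorithms}
Algorithm \ref{alg:cgs} is Sonneveld's method \cite{Son}. When $\lambda_1$ is known, as it is for the stationary distribution of a Markov chain, we run it on the system $(A-\lambda_1)x=0$ with $x_0=v_0$.

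\begin{algorithm}[h!]
\caption{CGS with a Gaussian shadow vector}\label{alg:cgs}
\begin{algorithmic}[1]
\REQUIRE $A\in\F^{n\times n}$, vectors $b,x_0\in\F^n$, $N\in\mathbb N$
\STATE Draw $w$, and set $r_0=u_0=p_0=b-Ax_0$
\FOR{$k=0,\dots,N-1$, stopping if $r_k=0$}
\STATE $v=Ap_k$, \quad $\alpha_k=(w^Tr_k)/(w^Tv)$, \quad $q_k=u_k-\alpha_kv$
\STATE $x_{k+1}=x_k+\alpha_k(u_k+q_k)$, \quad $r_{k+1}=r_k-\alpha_kA(u_k+q_k)$
\STATE $\beta_k=(w^Tr_{k+1})/(w^Tr_k)$
\STATE $u_{k+1}=r_{k+1}+\beta_kq_k$, \quad $p_{k+1}=u_{k+1}+\beta_k(q_k+\beta_kp_k)$
\ENDFOR
\RETURN the last iterate
\end{algorithmic}
\end{algorithm}

When $\lambda_1$ is unknown, we use two passes. The first computes the recurrence coefficients of $Q_{k+1}$ for $b=v_0$, and from them the Ritz values. For a Ritz value $\theta$, the second pass forms the \emph{squared Ritz vector}
\begin{equation}\label{eq:ritz}
y_\theta=s(A)^2v_0,\qquad s(z)=Q_{k+1}(z)/(z-\theta).
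\end{equation}
Each pass uses $O(k)$ matrix-vector products and a fixed number of vectors of length $n$.

\subsection{Theoretical guarantees}
\begin{theorem}\label{thm:eig}
In the setting of Section \ref{sec:notation}, let $k\ge1/g$ and $0<\delta<1$. Each of the following holds with probability at least $1-\delta$.
\begin{enumerate}
\item[(i)] Algorithm \ref{alg:cgs} for $(A-\lambda_1)x=0$, with $x_0=v_0$, satisfies
$$
\|x_k-a\phi_1\|\le Ck^8\delta^{-5}e^{-2kg}\|c\|.
$$
\item[(ii)] The zero $\theta$ of $Q_{k+1}$ nearest to $\lambda_1$ satisfies
$$
\frac{|\theta-\lambda_1|}{\|B-\lambda_1\|}+\sin\angle(y_\theta,\phi_1)\le X^Ce^{-2kg},
\qquad X=\frac{2k}{\delta\sigma}\Big(1+\frac{\|c\|}{|a|}\Big).
$$
\end{enumerate}
\end{theorem}

The proof is in Section \ref{sec:eig}. Part (ii) does not exclude spurious Ritz values elsewhere, so in practice candidates must be screened, for instance by their residuals.

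\begin{remark}[Acceleration]
Suppose that $\Omega$ is a polygon in the unit disk with a vertex of angle $\alpha\pi$ at $1$, and that $\lambda_1=1+\varepsilon$. As $\varepsilon\to0$, $g$ has order $\varepsilon^{1/(2-\alpha)}$, compared with $\varepsilon$ for the power method. For the triangle spanned by the cusps of the deltoid, this is $\varepsilon^{3/5}$. The rate $\varepsilon^{1/2}$ of \cite{CMP1} is faster, but it requires the spectrum to lie in a known deltoid, and its constant depends on an eigenvector expansion.
\end{remark}

\section{Proof of main results}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}
We may assume that $\|b\|=1$ and that $k$ is less than the grade of $b$, since otherwise $x_k=x_*$. Write $Q=Q_k$, $P=P_k$, and
$$
h=L(Q^2),\qquad\eta=w^TP(A)^2x_*.
$$
The proof has three steps. Lemma \ref{lem:grad} shows that the scalars $h$ and $\eta$ control the vectors $Q(A)^2b$ and $P(A)^2x_*$. Lemma \ref{lem:half} bounds the Pad\'e remainder outside a half-plane. The maximum principle then turns this bound into exponential decay.

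The only probabilistic input beyond Markov's inequality is the next estimate. It is a form of the strong anticoncentration principle of Kane \cite{Kan}, and we prove it in Appendix \ref{app:A}.

\begin{lemma}\label{lem:anti}
If $H$ is a nonzero polynomial of degree at most $d$ in $n$ variables, with complex coefficients, then $\Prob(\|\nabla H(w)\|>t|H(w)|)\le43d/t$ for all $t>0$.
\end{lemma}

\begin{lemma}\label{lem:grad}
Let $A$ be any square matrix, and let $k\geq1$ be less than the grade of $b$. For all $t>0$,
$$
\Prob\big(\|Q(A)^2b\|>t|h|\big)\le Ck/t.
$$
If $A$ is invertible, then also $\Prob\big(\|P(A)^2x_*\|>t|\eta|\big)\le Ck/t$.
\end{lemma}

\begin{proof}
In the Gram determinant $H_{k+1}(b)$, replace the basis polynomial $z^k$ by $Q$. In $H_{k+1}(x_*)$, replace the basis polynomial $1$ by $P$. These changes preserve the determinants, so \eqref{eq:orth} gives
$$
h=\frac{H_{k+1}(b)}{H_k(b)},\qquad\eta=\frac{H_{k+1}(x_*)}{H_k(Ab)}.
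$$
Each is a ratio of nonzero polynomials in $w$ of degree at most $k+1$.

Differentiate with respect to $w$ in a direction $u$, and denote the derivative by a dot. Since $\deg\dot Q<k$ and $\dot P(0)=0$, \eqref{eq:orth} gives
$$
\dot h=u^TQ(A)^2b+2L(Q\dot Q)=u^TQ(A)^2b,
$$
$$
\dot\eta=u^TP(A)^2x_*+2L(P\dot P/z)=u^TP(A)^2x_*.
$$
Thus $\nabla h=Q(A)^2b$ and $\nabla\eta=P(A)^2x_*$. Now apply Lemma \ref{lem:anti} to each numerator and denominator.
\end{proof}

Off the spectrum of $A$, define
$$
f(z)=w^TR(z)b,\qquad E(z)=w^TR(z)Q(A)b,\qquad F(z)=E(z)^2/h.
$$
By \eqref{eq:orth}, $E(z)=O(|z|^{-k-1})$ at infinity. The matrix $(Q(z)-Q(A))R(z)$ is a polynomial of degree less than $k$ in each of $z$ and $A$. It follows that
\begin{equation}\label{eq:pade}
E=Qf-N,\qquad Q(z)E(z)=w^TR(z)Q(A)^2b,
\end{equation}
where $N$ is a polynomial of degree less than $k$; the second identity uses \eqref{eq:orth}. At $z=0$ it gives $E(0)=-Q(0)\eta$, and hence
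\begin{equation}\label{eq:F0}
F(0)=\eta^2/L(P^2).
\end{equation}
The following lemma is the step that requires convexity.

\begin{lemma}\label{lem:half}
Let $\ell$ be a line with the spectrum of $A$ strictly on one side, and let $z_0$ lie on the other side, at distance $d>0$ from $\ell$. Then
$$
|E(z_0)|^2\le\frac1{4\pi d}\int_\ell|f(z)|\,|w^TR(z)Q(A)^2b|\,|dz|.
$$
\end{lemma}

\begin{proof}
For $z$ on $\ell$ or on the side containing the spectrum, put $E^\#(z)=\overline{E(z^*)}$, where $z^*$ is the reflection of $z$ in $\ell$. This function is analytic on that closed half-plane, and it equals $\overline E$ on $\ell$. Since $E^\#N=O(|z|^{-2})$, Cauchy's theorem gives $\int_\ell\overline EN\,|dz|=0$. Therefore
$$
\int_\ell|E|^2\,|dz|=\int_\ell\overline E\,Qf\,|dz|\le\int_\ell|QE|\,|f|\,|dz|.
$$
Cauchy's formula in the half-plane containing $z_0$ and the Cauchy--Schwarz inequality give $|E(z_0)|^2\le(4\pi d)^{-1}\int_\ell|E|^2\,|dz|$. The second identity in \eqref{eq:pade} completes the proof.
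\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $D$ be the diameter of $\Omega$. For $z\notin\Omega$,
\begin{equation}\label{eq:green}
\tfrac18Dg_\Omega(z)^2\le\dist(z,\Omega)\le De^{g_\Omega(z)}.
\end{equation}
To see this, let $z'$ be the point of $\Omega$ nearest to $z$. Then $\Omega$ contains a segment of length at least $D/2$ with endpoint $z'$, and it lies in the disk of radius $D$ about $z'$. Comparing Green functions gives $\cosh g_\Omega(z)\le1+4|z-z'|/D$ and $g_\Omega(z)\ge\log(|z-z'|/D)$. Since $\|A\|$ is at most twice the numerical radius, we also obtain
\begin{equation}\label{eq:norm}
\|A\|\le2(\dist(0,\Omega)+D)\le4De^g.
\end{equation}

Fix an orthonormal basis $\{u_j\}$ of the span of $b,Ab,\dots,A^{2k}b$. It has at most $2k+1$ elements and does not depend on $w$. Set
$$
y=Q(A)^2b/h,\qquad Y(z)^2=\sum_j|w^TR(z)u_j|^2,\qquad V^2=\sum_j|w^Tu_j|^2.
$$
For $z_0\notin\Omega$, put $d=\frac12\dist(z_0,\Omega)$, and let $\ell$ be the perpendicular bisector of $z_0$ and the nearest point of $\Omega$. By convexity, $\ell$ separates $z_0$ from $\Omega$ and has distance $d$ from both. Since $y$ lies in the span of the $u_j$, Lemma \ref{lem:half} gives
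\begin{equation}\label{eq:FZ}
|F(z_0)|\le\|y\|\,Z(z_0),\qquad Z(z_0)=\frac1{4\pi d}\int_\ell|f|\,Y\,|dz|.
\end{equation}

To estimate $Z$, move $\ell$ to the imaginary axis by a rigid motion, with $\Omega$ on the left. The transformed matrix $A'$ has numerical range in $\{\Real z\le-d\}$, so $\|e^{tA'}\|\le e^{-dt}$ for $t\geq0$. For a unit vector $u$, Plancherel's theorem gives
\begin{equation}\label{eq:planch}
\int_\ell\|R(z)u\|^2\,|dz|=2\pi\int_0^\infty\|e^{tA'}u\|^2\,dt\le\frac\pi d.
\end{equation}
Since $\E|w^Tv|^2=\|v\|^2$ for every fixed $v\in\mathbb C^n$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:EZ}
\E Z(z_0)\le\sqrt{2k+1}\,\dist(z_0,\Omega)^{-2}.
\end{equation}

Put $\gamma=1/(k+1)$, so that $\gamma<g$. The function $u^{2k+2}F(\psi(u))$ is analytic for $|u|>1$, including at infinity. Apply Poisson's formula outside the circle $|u|=e^\gamma$, at the point $\psi^{-1}(0)$. Together with \eqref{eq:FZ}, this gives
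$$
|F(0)|\le e^2e^{-(2k+2)g}\,\|y\|\int Z\,d\omega,
$$
where $\omega$ is a deterministic probability measure on the curve $g_\Omega=\gamma$. By \eqref{eq:green} and \eqref{eq:EZ}, $\E\int Z\,d\omega\le Ck^{9/2}D^{-2}$. Also $\E V^2\le2k+1$.

Let $M=Ck/\delta$. By Lemma \ref{lem:grad} and Markov's inequality, with probability at least $1-\delta$ we have
$$
\|y\|\le M,\quad\|P(A)^2x_*\|\le M|\eta|,\quad V^2\le M,\quad\int Z\,d\omega\le\frac{Ck^{9/2}}{\delta D^2}.
$$
Since $|L(P^2)|\le V\|P(A)^2b\|\le V\|A\|\,\|P(A)^2x_*\|$, identity \eqref{eq:F0} implies
$$
\|P(A)^2x_*\|\le M^2V\|A\|\,|F(0)|\le Ck^8\delta^{-9/2}\,\frac{\|A\|}{D^2}\,e^{-(2k+2)g}.
$$
Multiplying by $\|A\|$ and using \eqref{eq:norm} proves the theorem.
\end{proof}

\begin{remark}[Other inner products]
Suppose only that $W(T^{-1}AT)\subset\Omega$, where $T$ has condition number $\kappa$. Then \eqref{eq:planch} gains a factor $\kappa^2$, and the bound on $\|A\|$ in \eqref{eq:norm} gains a factor $\kappa$. So Theorem \ref{thm:main} holds for the same algorithm with an extra factor $\kappa^4$.
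\end{remark}

\subsection{Proof of Theorem \ref{thm:convex}}\label{sec:convex}
The geometric part of the argument is the following lemma, proved in Appendix \ref{app:B}. Here $\mathbb D$ is the open unit disk.

\begin{lemma}\label{lem:map}
Let $\Omega$ be a closed Jordan region that is not convex. There are points $a\in\Omega$ and $\zeta\notin\Omega$, a univalent function $\Phi$ on $\mathbb D$ with $\Phi(0)=0$ and $a+\Phi(\mathbb D)\subset\Omega$, and a closed disk $\Delta\subset\mathbb D$ with $0$ in its interior, such that
$$
\rho_1:=\min_{t\in\partial\Delta}\frac{|\Phi(t)|^2}{|t|\,|a-\zeta|^2}>1.
$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Translate so that $\zeta=0$. Let $J$ be the nilpotent shift $Je_j=e_{j+1}$ on the basis $e_0,\dots,e_{n-1}$, and put $A=aI+\Phi(J)$ and $b=e_0$. Von Neumann's inequality gives $\|q(A)\|\le\max_\Omega|q|$ and $\|A^{-1}\|\le1/\dist(0,\Omega)$. The grade of $b$ is $n$. Take $k=n-1$, and keep the notation of Section \ref{sec:main}.

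Use $z=a+\Phi(t)$ as a change of variable near $t=0$, and put $G(t)=\sum_jw_jt^{n-1-j}$. For every $\varphi$ analytic at $a$,
$$
L(\varphi)=\Res_{t=0}\ \varphi\,G\,t^{-n}.
$$
In particular, $L$ vanishes on multiples of $(z-a)^n$. By \eqref{eq:orth}, $L(Q\varphi)$ is therefore $h$ times the coefficient of $(z-a)^{n-1}$ in $\varphi$. This gives $|E(0)|=|h|\,|a|^{-n}$, and it can also be written as
$$
\Res_{t=0}\ \varphi\,QG\,t^{-n}=h\Res_{t=0}\ \varphi\,\Phi'\Phi^{-n}.
$$
Choose $\varphi=t^n\Phi'/(G\Phi^n)$. The left side becomes the coefficient of $(z-a)^{n-1}$ in $Q$, which is $1$. Hence
\begin{equation}\label{eq:res}
\frac1h=\Res_{t=0}\ \frac{\Phi'(t)^2}{G(t)}\Big(\frac t{\Phi(t)^2}\Big)^n.
\end{equation}

The expected maximum of $|G-G(0)|$ on $\Delta$ is bounded independently of $n$, and $G(0)$ is a Gaussian independent of $G-G(0)$. So $|G|\ge1$ on $\Delta$ with probability at least some $2c_0>0$ that does not depend on $n$. On this event, integrating \eqref{eq:res} over $\partial\Delta$ gives
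$$
|F(0)|=|h|\,|a|^{-2n}\ge c_1\rho_1^n,
$$
with $c_1>0$ independent of $n$.

By Lemma \ref{lem:grad} and Markov's inequality, outside an event of probability $O(1/n)$ we have $\|P(A)^2b\|\le n^2|L(P^2)|$ and $\|w\|\le n$. Then $|\eta|\le n\|A^{-1}\|\,\|P(A)^2b\|$, and \eqref{eq:F0} gives
$$
|F(0)|\le n^4\|A^{-1}\|^2\,\|P(A)^2b\|.
$$
The theorem follows, with any $\rho\in(1,\rho_1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bicg}}\label{sec:bicg}
The example contains a block of size $m+1$ which, seen through the shadow vector, is almost indistinguishable from a block of size $m$.

\begin{proof}[Proof of Theorem \ref{thm:bicg}]
Put $\tau=m^{-10}$ and $r=2^{-m^2}$. Let $A_0=I+\tau S$, where $S$ is the cyclic shift of order $3m^3$, and let $b_0$ be a coordinate vector. On the basis $e_0,\dots,e_m$, let $A_1=9I+T$ and $b_1=e_0$, where
$$
Te_j=e_{j+1}\ \ (j\le m-2),\qquad Te_{m-1}=re_m,\qquad Te_m=0.
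$$
Set $A=A_0\oplus A_1$ and $b=(b_0,b_1)$. Then $\|I-A/6\|\le6/7$, and the grade of $b$ exceeds $3m^3$. Write $L=L_0+L_1$ accordingly, and let $w'_0,\dots,w'_m$ be the entries of $w$ in the second block.

For $\deg\varphi<3m^3$, the norm $\|\varphi(A_0)b_0\|$ equals the root mean square $\|\varphi\|_\circ$ of $\varphi$ on the circle $|z-1|=\tau$. By Lemma \ref{lem:grad}, with probability $1-O(1/m)$,
$$
\|w\|\le m^2,\qquad|w'_{m-1}|\ge1/m,\qquad\|Q_k(A)^2b\|\le m^7|L(Q_k^2)|\ \ \text{for all }k\le m^{5/2}.
$$
Assume these bounds, fix $k$ with $m^2\le k\le m^{5/2}$, and write $Q=Q_k$.

\smallskip
\emph{Step 1: a polynomial of degree $m$ that nearly annihilates $L_1$.}
Put $y=z-9$ and
$$
G(y)=rw'_m+w'_{m-1}y+\dots+w'_0y^m.
$$
Then $L_1(\varphi)$ is the coefficient of $y^m$ in $G\varphi$. The polynomial $G$ has a zero $y_0$ with $|y_0|\le m|G(0)/G'(0)|\le m^4r$. Write $G=(y-y_0)U$. The coefficients of $U$ have modulus at most $m^3$. Let
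$$
q_1=(y^{m+1}-y_0^{m+1})/(y-y_0).
$$
Then $q_1G\equiv-y_0^{m+1}U$ modulo $y^{m+1}$. Hence, for every polynomial $\varphi$,
\begin{equation}\label{eq:annih}
|L_1(q_1\varphi)|\le m^4|y_0|^{m+1}\max_{|y|=1}|\varphi|\le2^{-m^3}\max_{|y|=1}|\varphi|.
\end{equation}

\emph{Step 2: the zeros of $Q$.}
The polynomial $q=(z-1)^{k-m}q_1$ is monic of degree $k$, so $L(Q^2)=L(Qq)$. The zeros of $q_1$ satisfy $|y|=|y_0|$, and therefore
$$
|L_0(Qq)|\le2m^2\,8^m\tau^{k-m}\|Q\|_\circ.
$$
We have $\max_{|y|=1}|Q|\le\sqrt{k+1}\,(9/\tau)^k\|Q\|_\circ$ and $k\log(1/\tau)=o(m^3)$. So \eqref{eq:annih} gives $|L_1(Qq)|\le\tau^k\|Q\|_\circ$. Since $\|Q\|_\circ^2\le\|Q^2\|_\circ\le m^7|L(Qq)|$, we obtain $\|Q\|_\circ\le3m^98^m\tau^{k-m}$. By Jensen's formula, the zeros $\theta$ of $Q$ satisfy
$$
\prod_\theta\max\{1,|\theta-1|/\tau\}\le3m^9(8/\tau)^m.
$$
Any $m+1$ zeros with $|\theta-9|\le1/m$ would make the left side at least $\frac34(8/\tau)^{m+1}$, which is too large. So at most $m$ zeros satisfy $|\theta-9|\le1/m$. In the same way, at most $2m$ zeros satisfy $|\theta-1|>1/2$.

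\smallskip
\emph{Step 3: the residual.}
Factor $Q=su$, where $s$ is monic and has the $m$ zeros nearest to $9$. These zeros have modulus at most $18$. At least $k-3m$ zeros of $u$ satisfy $|\theta-1|\le1/2$, and for these $|9-\theta|/|\theta|\ge5$. The remaining ones, at most $2m$ in number, satisfy $|\theta-9|>1/m$, and hence $|9-\theta|/|\theta|\ge1/(10m)$. Thus
$$
|u(9)/Q(0)|\ge5^ke^{-O(m\log m)}.
$$
On the disk $|y|\le1/(2km)$ we have $|u|\ge|u(9)|/2$. Let $Q_{[i]}$ be the coefficient of $y^i$ in $Q$. The coefficient of $y^m$ in $s=Q\cdot(1/u)$ is $1$, so Cauchy's estimates for $1/u$ give
$$
\max_{i\le m}|Q_{[i]}|\ge\frac{|u(9)|}{2(m+1)(2km)^m}.
$$
Finally, $\|Q(A_1)b_1\|\ge r\max_{i\le m}|Q_{[i]}|$ and $r\ge2^{-k}$. Therefore
$$
\|P_k(A)b\|\ge(5/2)^ke^{-O(m\log m)}\ge2^k\|b\|.\qedhere
$$
\end{proof}

\subsection{Proof of Theorem \ref{thm:eig}}\label{sec:eig}
\begin{proof}[Proof of Theorem \ref{thm:eig}]
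Shift and scale so that $\lambda_1=0$ and $\|B\|=1$. In an orthonormal basis of $\mathcal S$, the restriction of the functional $w^T$ to $\mathcal S$ is again standard Gaussian. In part (i), $x_k-v_0$ is the CGS iterate for the system $Bx=-Bc$ on $\mathcal S$, whose solution is $-c$. So (i) follows from Theorem \ref{thm:main}.

For (ii), we may assume that $k+1$ is less than the grade of $v_0$, since otherwise $\theta=0$ and $y_\theta$ is a multiple of $\phi_1$. Scale $v_0$ so that $\|c\|=1$, and put $\epsilon=e^{-2kg}$. Note that $1/|a|\le X$. By \eqref{eq:green} and the first inequality in \eqref{eq:norm}, $\mu=\dist(0,\Omega)$ is at least $1/(18k^2)$. Below we discard six events, each of probability at most $\delta/6$.

Write
$$
L(\varphi)=\xi\varphi(0)+L_0(\varphi),\qquad\xi=a\,w^T\phi_1,\qquad L_0(\varphi)=w^T\varphi(B)c.
$$
Let $p$ be the polynomial $P_k$ for the pair $(B,B^2c)$, and let $q$ be the polynomial $P_{k+1}$ for the pair $(B,c)$. Then $p(0)=q(0)=1$, and
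\begin{equation}\label{eq:two}
L_0(z^2p\varphi)=0\ \ (\deg\varphi<k),\qquad L_0(q\varphi)=0\ \ (\deg\varphi\le k).
\end{equation}
Define
$$
\eta=L_0(zp)=L_0(zp^2),\quad\alpha=L_0(z^2p^2),\quad\beta=L_0(q^2),\quad\nu=L_0(zpq).
$$
Apply Theorem \ref{thm:main} to both pairs, and Markov's inequality to the norm of $w^T$ on the span of $c,Bc,\dots,B^{2k+2}c$. This gives $|\eta|,|\alpha|,|\beta|\le X^C\epsilon$.

To bound $\nu$, let $l_p$ and $l_q$ be the leading coefficients of $p$ and $q$. Use \eqref{eq:two} to test $q$ against $l_qzp-l_pq$, and to test $zp$ against $l_p(q-1)-l_qzp$. We find $l_q\nu=l_p\beta$ and $l_p(\nu-\eta)=l_q\alpha$. Hence $\nu(\nu-\eta)=\alpha\beta$, and so $|\nu|\le X^C\epsilon$.

Now put
$$
Q=\xi zp-\eta q.
$$
By \eqref{eq:two}, $L(Q\varphi)=0$ for $\varphi=1$ and for $\varphi=z,\dots,z^k$. Moreover, $Q(0)=-\eta$ and $Q'(0)=\xi-\eta q'(0)$. Conditionally on the restriction of $w^T$ to $\mathcal S$, the variable $\xi$ is Gaussian with standard deviation $\sigma|a|$. We may therefore assume
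$$
|Q'(0)|\ge\delta\sigma|a|/6,\qquad|\xi|\le X^C|a|.
$$
In particular, $Q$ is a nonzero multiple of $Q_{k+1}$. Its zero $\theta$ nearest to the origin and the quotient $s=Q/(z-\theta)$ satisfy
$$
|\theta|\le(k+1)\frac{|\eta|}{|Q'(0)|}\le X^C\epsilon,\qquad|s(0)|\ge\frac{|Q'(0)|}{k+1}.
$$
This proves the eigenvalue bound.

For the eigenvector, we have
$$
|L(Q^2)|=|\xi\eta^2+\xi^2\alpha-2\xi\eta\nu+\eta^2\beta|\le X^C\epsilon|a|^2.
$$
Apply the first part of Lemma \ref{lem:grad} to $(A,v_0)$. Since $Q(A)^2v_0=a\eta^2\phi_1+Q(B)^2c$, we obtain $\|Q(B)^2c\|\le X^C\epsilon|a|^2$. If $|\theta|>\mu/2$, then $X^C\epsilon\ge1$ for a suitable $C$, and there is nothing more to prove. Otherwise $\|(B-\theta)^{-1}\|\le2/\mu$, and
$$
\sin\angle(y_\theta,\phi_1)\le\frac{\|s(B)^2c\|}{|a|\,|s(0)|^2}\le\frac{4\|Q(B)^2c\|}{\mu^2|a|\,|s(0)|^2}\le X^C\epsilon.\qedhere
$$
\end{proof}

\section{Conclusion}
With one Gaussian shadow vector, a classical short recurrence converges at the Faber rate of the numerical range on every matrix, without being told the region. This gives a dynamic momentum method with a proved rate for nonsymmetric linear systems and eigenvalue problems. Two counterexamples mark the limits of the result: the region must be convex, and the polynomial must be squared.

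Several questions remain. We have not optimized the powers of $k$ and $\delta$. Our counterexamples show failure at the steps indicated, and they do not rule out that some other iterate is accurate. We do not know whether a similar theorem holds for BiCGStab. Finally, CGS is known to be sensitive to rounding errors, which our analysis does not address.

\begin{thebibliography}{99}

\bibitem{APZ} C. Austin, S. Pollock, and Y. Zhu. Dynamically accelerating the power iteration with momentum. {\em Numer. Linear Algebra Appl.}, 31:e2584, 2024.

\bibitem{BC} R. E. Bank and T. F. Chan. An analysis of the composite step biconjugate gradient method. {\em Numer. Math.}, 66:295--319, 1993.

\bibitem{Bec} B. Beckermann. Image num\'erique, GMRES et polyn\^omes de Faber. {\em C. R. Math. Acad. Sci. Paris}, 340:855--860, 2005.

\bibitem{CEMMU} C. Chen, E. N. Epperly, M. W. Mahoney, R. A. Meyer, and J. Urschel. A new angle on matrix-vector complexity. arXiv:2611.31955, 2026.

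\bibitem{CMP1} P. Cowal, N. F. Marshall, and S. Pollock. Faber polynomials in a deltoid region and power iteration momentum methods. arXiv:2507.01885, 2025.

\bibitem{CMP2} P. Cowal, N. F. Marshall, and S. Pollock. Random walks, Faber polynomials and accelerated power methods. arXiv:2510.24608, 2025.

\bibitem{DV} S. Dostoglou and P. Valettas. On the clustering of Pad\'e zeros and poles of random power series. arXiv:2401.11532, 2024.

\bibitem{Eie} M. Eiermann. Fields of values and iterative methods. {\em Linear Algebra Appl.}, 180:167--197, 1993.

\bibitem{FM} V. Faber and T. Manteuffel. Necessary and sufficient conditions for the existence of a conjugate gradient method. {\em SIAM J. Numer. Anal.}, 21:352--362, 1984.

\bibitem{Gre} A. Greenbaum. {\em Iterative Methods for Solving Linear Systems}. SIAM, 1997.

\bibitem{Gre2} A. Greenbaum. On the role of the left starting vector in the two-sided Lanczos algorithm and nonsymmetric linear system solvers. In {\em Numerical Analysis 1997}, Longman, 1998.

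\bibitem{GG} A. Greenbaum and L. Gurvits. Max-min properties of matrix factor norms. {\em SIAM J. Sci. Comput.}, 15:348--358, 1994.

\bibitem{Gut} M. H. Gutknecht. Lanczos-type solvers for nonsymmetric linear systems of equations. {\em Acta Numer.}, 6:271--397, 1997.

\bibitem{Jou} W. Joubert. Lanczos methods for the solution of nonsymmetric systems of linear equations. {\em SIAM J. Matrix Anal. Appl.}, 13:926--943, 1992.

\bibitem{Kan} D. M. Kane. The correct exponent for the Gotsman--Linial conjecture. {\em Comput. Complexity}, 23:151--175, 2014.

\bibitem{Keo} F. R. Keogh. A characterisation of convex domains in the plane. {\em Bull. London Math. Soc.}, 8:183--185, 1976.

\bibitem{Loo} L. H. Loomis. A note on the Hilbert transform. {\em Bull. Amer. Math. Soc.}, 52:1082--1086, 1946.

\bibitem{NT} Y. Nakatsukasa and J. A. Tropp. Fast and accurate randomized algorithms for linear systems and eigenvalue problems. {\em SIAM J. Matrix Anal. Appl.}, 45:1183--1214, 2024.

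\bibitem{Son} P. Sonneveld. CGS, a fast Lanczos-type solver for nonsymmetric linear systems. {\em SIAM J. Sci. Statist. Comput.}, 10:36--52, 1989.

\bibitem{Son2} P. Sonneveld. On the convergence behavior of IDR($s$) and related methods. {\em SIAM J. Sci. Comput.}, 34:A2576--A2598, 2012.

\bibitem{Sta} H. Stahl. The convergence of Pad\'e approximants to functions with branch points. {\em J. Approx. Theory}, 91:139--204, 1997.

\bibitem{SV} G. Starke and R. S. Varga. A hybrid Arnoldi--Faber iterative method for nonsymmetric systems of linear equations. {\em Numer. Math.}, 64:213--240, 1993.

\bibitem{TY} C. H. Tong and Q. Ye. Analysis of the finite precision bi-conjugate gradient algorithm for nonsymmetric linear systems. {\em Math. Comp.}, 69:1559--1575, 2000.

\bibitem{Xu} P. Xu, B. He, C. De Sa, I. Mitliagkas, and C. R\'e. Accelerated stochastic power iteration. In {\em AISTATS}, pages 58--67, 2018.

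\end{thebibliography}

\appendix

\section{Anticoncentration of Gaussian polynomials}\label{app:A}
We combine a rotation argument as in \cite{Kan} with the classical weak-type estimate for logarithmic derivatives; compare \cite{Loo}.

\begin{proof}[Proof of Lemma \ref{lem:anti}]
Let $T\not\equiv0$ be a trigonometric polynomial of degree at most $d$. Write $T(\theta)=z^{-d}q(z)$ with $z=e^{i\theta}$, and let $\alpha_1,\dots,\alpha_{2d}$ be the zeros of $q$, with zeros at infinity included if $\deg q<2d$. Then
$$
\frac{T'}T=\frac i2(G_2-G_1),\qquad G_1=\sum_{|\alpha_j|\ge1}\frac{\alpha_j+z}{\alpha_j-z},\qquad G_2=\sum_{|\alpha_j|<1}\frac{z+\alpha_j}{z-\alpha_j},
$$
where a zero at infinity contributes $1$ to $G_1$. Let $N_1$ and $N_2$ be the numbers of terms in the two sums. The function $G_1$ is analytic in $\mathbb D$ with nonnegative real part, and $G_1(0)=N_1$. So $\Real(G_1/(G_1+t))$ is bounded and nonnegative, has mean $N_1/(N_1+t)$ on the unit circle, and is at least $1/2$ where $|G_1|\ge t$. Hence $|G_1|\ge t$ on a fraction at most $2N_1/t$ of the circle. The same argument applies to $G_2$ outside $\mathbb D$. Thus $|T'|>t|T|$ on a fraction at most $4d/t$ of the circle.

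Let $u$ be an independent copy of $w$, and take $T(\theta)=H(w\cos\theta+u\sin\theta)$. By rotation invariance, the law of $T'(\theta)/T(\theta)$ does not depend on $\theta$. Averaging over $\theta$ gives
$$
\Prob\big(|u^T\nabla H(w)|>t|H(w)|\big)\le4d/t.
$$
For fixed $v\in\mathbb C^n$, we have $\E|u^Tv|^2=\|v\|^2$ and $\E|u^Tv|^4\le3\|v\|^4$. By the Paley--Zygmund inequality, $|u^Tv|\ge\|v\|/2$ with probability at least $3/16$. Conditioning on $w$, we conclude that
$$
\Prob\big(\|\nabla H(w)\|>t|H(w)|\big)\le\frac{16}3\cdot\frac{8d}t\le\frac{43d}t.\qedhere
$$
\end{proof}

\section{A conformal map into a nonconvex region}\label{app:B}
The first paragraph of the proof is a standard observation about nonconvex domains; compare \cite{Keo}.

\begin{proof}[Proof of Lemma \ref{lem:map}]
The interior $U$ of $\Omega$ is connected and not convex. Among polygonal paths in $U$ joining two points whose segment leaves $U$, take one with the fewest edges. Its first three vertices span a triangle with two sides in $U$ and a third side not contained in $U$. Extend the first two sides slightly. We obtain a closed triangle $K$ with two sides in $U$ and an interior point outside $U$. Choose a point $o$ far beyond the third side, on a normal to it, and let $z_0$ be a point of $K\setminus U$ farthest from $o$. If $o$ is far enough, then $z_0$ is interior to $K$. So every point near $z_0$ that is farther from $o$ than $z_0$ belongs to $U$. In particular, $z_0\in\partial\Omega$.

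After a rigid motion, $z_0=0$ and $o>0$. Let $\Psi$ map the left half-plane conformally onto a small region $\{|z|<\varepsilon,\ |z-o|>o\}\subset U$, with $\Psi(0)=0$. By reflection, $\Psi$ is analytic at $0$. After composing with an automorphism of the half-plane that fixes $0$, we have
$$
\Psi(s)=s-\kappa s^2+O(s^3),\qquad\kappa=1/(2o)>0.
$$
For small $d>0$, define
$$
a=\Psi(-d),\qquad t=\frac{s+d}{d-s},\qquad\Phi(t)=\Psi(s)-a.
$$
Let $\Delta$ be the image in the $t$-plane of the disk $|s+d|\le\varrho$, where $\varrho=d-\kappa d^2$.

For $|s|\le2d$, the quotient $\Lambda(s)=(\Psi(s)-a)/(s+d)$ satisfies $\Lambda=1+O(d)$ and $\Lambda'=-\kappa+O(d)$. Also $|a|=d|\Lambda(0)|$. Hence
$$
\log\frac{|\Phi(t)|^2}{|t|\,|a|^2}=\log\frac{|s+d|\,|s-d|}{d^2}-2\kappa\Real s+O(d|s|).
$$
For $s=-d+\varrho e^{i\vartheta}$ with $|\vartheta|\le\pi$, we have $\Real s\le-\kappa d^2$, $|s|\le\kappa d^2+d|\vartheta|$, and
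$$
|s-d|^2=(d+\kappa d^2)^2+4d\varrho(1-\cos\vartheta).
$$
So on $\partial\Delta$ the logarithm above is at least
$$
\log(1-\kappa^2d^2)+c_2\vartheta^2+2\kappa^2d^2-O(d^3+d^2|\vartheta|)\ge\kappa^2d^2-O(d^3),
$$
where $c_2>0$ is absolute. Fix $d$ small enough that this is positive. Since $0$ lies on the Jordan curve $\partial\Omega$, there are points $\zeta\notin\Omega$ arbitrarily close to $0$, and every sufficiently close one gives $\rho_1>1$.
\end{proof}

\end{document}
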